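# The classification of tame self-injective cellular algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over an algebraically closed field of characteristic different from 2, we classify all tame self-injective cellular algebras up to Morita equivalence. This removes the polynomial growth hypothesis from a theorem of Ariki, Kase, Miyamoto and Wada. All these algebras are symmetric. The indecomposable ones with at least five simple modules are Morita equivalent to Brauer graph algebras of straight lines.

## 1. Introduction

Throughout, $K$ is algebraically closed with $\operatorname{char}K\ne2$, and "tame" includes "representation-finite".

### Previous results

König and Xi [KX1] proved that the Brauer graph algebra of a tree, with arbitrary multiplicities, is cellular exactly when the tree is a straight line. We call these *Brauer line algebras*.

Ariki, Kase, Miyamoto and Wada [AKMW] asked whether tameness and cellularity suffice to determine the Morita classes of symmetric algebras. Extending Ohmatsu's result in finite type, they classified the self-injective cellular algebras of **polynomial growth**, by going through the known classification of self-injective algebras of polynomial growth.

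No such classification is available for tame algebras in general. Beyond polynomial growth, the results I know concern particular families, notably blocks of Hecke algebras and cyclotomic quiver Hecke algebras [A, ASW, AHSW]. Here we solve the problem with no growth hypothesis.

### The algebras

Paths compose from left to right. Every arrow $a$ that is not a loop comes with a reverse arrow $a^*$, and loops are fixed by $*$. Each relation is imposed together with its image under $*$. Generators may be redundant.

Let $R$ be a local algebra, placed at a vertex $0$. To *attach legs* at $u_1,\dots,u_l\in\operatorname{rad}R$ means to adjoin vertices $i$ and arrows $a_i:0\to i$, subject to
$$a_ia_i^*=u_i,\qquad ra_i=0\ \text{ if }ru_i=0,\qquad a_i^*ra_j=0\ \text{ if }i\ne j,\ u_iru_j=0\qquad(r\in R).\tag{Z}$$
We call $0$ the *centre* and $i$ the *tip* of the leg.

**Type D.** Let $k\ge1$, and put $\omega=(xy)^k$, $\bar x=(yx)^{k-1}y$, $\bar y=(xy)^{k-1}x$. Declare each letter $z\in\{x,y\}$ to be one of the following:

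- a *loop*, with parameter $\varepsilon_z\in K$ and relation $z^2=\varepsilon_z\bar z$;
- a *leg*, with its own parameters $s\ge1$ and $\tau\in K$, where $\tau=0$ if $s=1$, and relation $z^2=\delta_{s,2}\tau^2\omega$.

For $k=1$ we require some letter to be a leg with $z^2=0$. Let $R$ be defined by these two relations, by $(xy)^k=(yx)^k$, and, if $k\ge2$, by the vanishing of all words of length greater than $2k$. At each leg letter $z$, attach a leg $a$ and a loop $\eta$ at its tip, subject to
$$a\eta=\tau\bar za,\qquad a^*a=\tau\eta^{s-1},\qquad \eta^s=a^*\bar za.\tag{D}$$
A letter is *deformed* if its scalar $\varepsilon_z$ or $\tau$ is nonzero. We **exclude** three cases:

- **(a)** two undeformed legs;
- **(b)** $k=2$, a deformed loop, and either a second deformed loop or an undeformed leg;
- **(c)** $k=1$, a deformed loop, and an undeformed leg with $s\le2$.

**Type F.** For $n\ge3$ and $\varepsilon\in K$, the algebra $F(n,\varepsilon)$ has an arrow $a:0\to1$, loops $x$ at $0$ and $y$ at $1$, and relations
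$$xa=ay,\quad aa^*=x^2,\quad a^*a=y^2+\varepsilon y^n,\quad x^na=0,\quad y^{n+2}=0.$$

**Type S.** Put $N(p,q)=K[x,y]/(xy,x^p-y^q)$ for $p,q\ge1$.

- $S(p,q,\tau)$ is $N(p,q)$ with legs $a,b$ at $x$ and $x+\tau y^{q-1}$. Here $\tau=0$ if $p=1$ or $q=1$, and $\tau^2\ne-1$ if $p=q=2$.
- $S'(p,q)$ is $N(p,q)$ with legs $a,b$ at $x$ and $y+x^{p-1}$. Here $p,q\ge2$ and $(p,q)\ne(2,2)$.

**Type T.** There are three vertices, arrows $a_{ij}=a_{ji}^*$, and integers $m_{ij}=m_{ji}\ge2$. With $u_{ij}=a_{ij}a_{ji}$, the relations are
$$a_{ij}a_{jl}=u_{il}^{m_{il}-1}a_{il},\qquad u_{ji}a_{jl}=0\qquad(\{i,j,l\}=\{1,2,3\}).$$

**Type E.** These are three algebras from [AKMW].

- $A_4$ has arrows $a_i:0\to i$ for $i=1,2,3$, with $\sum a_ia_i^*=0$, $a_2^*a_2=0$, $a_1^*a_3=0$.
- $A_7$ has arrows $1\xleftarrow{a}0\xrightarrow{b}2\xrightarrow{c}3$, with $aa^*=bb^*$, $b^*b=cc^*$, $a^*bc=0$.
- $A_{11}$ has the same arrows as $A_7$, with $a^*a=0$, $aa^*b=bb^*b$, $bc=0$, $cc^*=(b^*b)^2$.

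### The result

**Theorem.** *An indecomposable finite-dimensional $K$-algebra is tame, self-injective and cellular if and only if it is Morita equivalent to $K$, to a Brauer line algebra, or to an algebra of type D, F, S, T or E.*

**Corollary.** *Let $A$ be such an algebra.*

1. *$A$ is symmetric.*
2. *If $A$ has at least five simple modules, it is Morita equivalent to a Brauer line algebra. With four simple modules, the only exceptions are $A_4,A_7,A_{11}$.*
3. *For every cell datum, all decomposition numbers are at most $2$. They are at most $1$ unless $A$ has type D with $k\ge2$.*

The list contains some repetitions. As in [AKMW], characteristic 2 is not treated.

Many of the relations above are familiar from Erdmann's algebras of dihedral, semidihedral and quaternion type [E], and the local normal forms go back to [R, E]. The use of idempotent subalgebras and extreme cells follows [AKMW]. The proof that the list is complete uses no earlier classification of self-injective algebras.

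## 2. Tools

### Cells

In characteristic $\ne2$, cellularity is Morita invariant, and the involution $*$ of a basic cellular algebra can be taken to fix a complete set of primitive idempotents $e_i$ [KX2]. Cellular algebras have positive definite Cartan matrices [KX3], and self-injective cellular algebras are weakly symmetric [KX4].

Call $A$ *good* if it is basic, connected, tame, self-injective, and equipped with such a cellular structure. Write
$$\mathfrak r=\operatorname{rad}A,\quad A_{ij}=e_iAe_j,\quad c_{ij}=\dim A_{ij},\quad R_i=A_{ii},\quad \mathfrak m_i=\operatorname{rad}R_i,\quad I_i^j=A_{ij}A_{ji}.$$
We abbreviate $R=R_0$ and $\mathfrak m=\mathfrak m_0$. Vertices $i\ne j$ are *linked* if $c_{ij}\ne0$. Every connected corner $eAe$ is good, and we identify sets of vertices with corners. There is a loop at $i$ exactly when $\mathfrak m_i\ne\sum_{j\ne i}I_i^j$.

Weak symmetry gives two facts.

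**(F1)** If $0\ne w\in A_{ij}$, then $wA_{ji}\ne0\ne A_{ji}w$. In particular, (Z) holds whenever $A_{0i}=Ra_i$ and $A_{ij}=a_i^*Ra_j$ for distinct tips.

**(F2)** $\dim I_i^j=\dim R_i/\operatorname{ann}(A_{ij})$. Indeed, $R_i$ is Frobenius, and $I_i^j$ and $A_{ij}$ have the same left annihilator. If $R_i$ is commutative and $a$ generates the bimodule $A_{ij}$, this dimension is $\dim R_ia$.

The cellular structure gives a descending chain of $*$-stable ideals [GL, KX1]. A *cell* is a pair $J\supset J'$ of consecutive ideals. We have $J/J'\cong\Delta\otimes\Delta^*$, with $*$ acting as the flip. Here $\Delta^*$ is the cell module $\Delta$ made into a right module using $*$. Each $A/J$ is cellular. Put $d_i=\dim e_i\Delta$, and say that the cell *contains* $i$ if $d_i>0$.

**(C1)** Summing over cells, $c_{ij}=\sum d_id_j$. The *signature* of $*$ on $R_i$, meaning the difference of the dimensions of its $\pm1$ eigenspaces, is $\sum d_i$. Thus $*$ is the identity on $R_i$ exactly when all $d_i\le1$. We then call $i$ *thin*, and $R_i$ is commutative.

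**(C2)** If $J\subset\mathfrak r$, then $J^2\subset J'$. Otherwise the cell is the first one containing some vertex $i$. For the first cell containing $i$, we have $e_i\in J$, $d_i=1$ and $\mathfrak m_i\subset J'$, and multiplication identifies $J/J'$ with $(Ae_i/J'e_i)\otimes(e_iA/e_iJ')$.

**(C3)** For the last cell containing $i$, the module $Je_i\cong\Delta^{d_i}$ embeds in $Ae_i$. Hence $d_i=1$, the socle of $\Delta$ is the simple module at $i$, and $J\cap R_i=\operatorname{soc}R_i$ is fixed pointwise by $*$. If this cell also contains $j$, then $A_{ij}JA_{ji}=\operatorname{soc}R_i$.

In particular, the very first and very last cells each contain only one vertex.

### Wildness

We use two standard theorems. Galois coverings of tame algebras are tame [DS, Proposition 2]. The Tits form of a tame algebra with acyclic quiver is nonnegative on nonnegative vectors [P].

Let $G$ be the graph with one edge for each pair $a,a^*$ in the Gabriel quiver and one loop for each loop. A loop contributes $1$ to its adjacency matrix. By the separated quiver criterion, $G$ has spectral radius at most $2$. If $G$ is connected with at most four vertices, it is therefore one of the following:

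- a vertex with at most two loops;
- a cycle of length $2$, $3$ or $4$ without loops;
- a path with at most one loop at each end;
- a three-vertex path with a single loop, in the middle;
- a star with three leaves and at most one loop, at a leaf.

**(W1)** *Suppose $G\delta=2\delta$ for a positive integer vector $\delta$, and put $\delta(X)=\sum\delta_j\dim Xe_j$. If $A$ is tame, every graded quotient $X$ of $e_i\mathfrak r/e_i\mathfrak r^3$ satisfies $\delta(X\mathfrak r)\le\delta(X/X\mathfrak r)$.*

Indeed, the $\mathbb Z$-covering of $A/\mathfrak r^3$ has as a quotient the one-point extension of the separated quiver by $X$. Its Tits form at $(1,N\delta,N\delta)$ is $1-N(\delta(X\mathfrak r)-\delta(X/X\mathfrak r))$.

We use (W1) with constant $\delta$, and with $\delta=(1,2,1)$ for the path with a middle loop.

**(W2)** *Suppose the arrows have colours $X,Y$, with one arrow of each colour entering and leaving each vertex. If the quadratic relations of $A/\mathfrak r^3$ are exactly $XX=0$ and $XY=\pm YX$, then $A$ is wild.*

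The local case is classical [R]. In general, three consecutive degrees of the $\mathbb Z^2$-covering have Tits form
$$\tfrac12\sum\big[(\beta_n-\gamma_n)^2+(\gamma_{n+1}-\beta_n)^2\big]+\sum\alpha_n(\alpha_n-\beta_n+\gamma_n-\beta_{n+1}+\gamma_{n+1}).$$
Take $\alpha_1=\alpha_2=4$ and $(\gamma_1,\beta_1,\gamma_2,\beta_2,\dots)=(0,4,4,8,8,12,11,10,\dots,1,0)$, with all other entries zero. The value is $30-32<0$.

**(W3)** Fix an admissible presentation of $A$. A path is *free* if, in $A$, it is not a linear combination of other paths. Subpaths and $*$-images of free paths are free. Killing the non-free paths gives a monomial quotient of $A$.

Consider a tree mapping to the quiver, so that arrows with a common source, or a common target, have different images. It embeds in the universal covering of this monomial quotient. If $A$ is tame, the following configurations are therefore impossible.

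1. All paths in the tree are free, and it properly contains a Euclidean diagram. Examples are three arms of lengths $(1,4,4)$ or $(2,2,3)$.
2. The tree is a $\widetilde D_n$ with all paths free, together with an extra arrow into a branch vertex. The only non-free path has length two and ends at a leaf.

For the second, twice the null root, extended by $1$, has Tits value $1-4+2<0$.

We describe arms by walks from the vertex $0$. An inverse denotes backward traversal.

### Recognising Brauer lines

**Lemma 1.** *Let $A$ be good, with $G$ a path with loops at most at its ends. Suppose products of arrows belonging to different edges or loops vanish. Then $A$ is a Brauer line algebra.*

*Proof.* Maximal nonzero paths lie in the socle, so they are cycles, and two at the same vertex are proportional. By $*$, the maximal cycles at the two ends of an edge have equal length. Rescale the arrows successively along $G$ to make all proportionality constants $1$. ∎

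## 3. The listed algebras are symmetric, cellular and tame

This is known for Brauer lines [KX1, WW] and for type E [AKMW].

### Symmetry

In type D, the local algebra $R$ has dimension $4k$. A basis consists of the alternating words of length less than $2k$, together with $\omega$ (compare [E, III.1]). The coefficient of $\omega$ is a nondegenerate trace $t$. The algebra $N(p,q)$ is also symmetric.

**Lemma 2.** *An algebra $A'$ of type D or S, even with excluded parameters, is symmetric and has $e_0A'e_0=R$. It has no proper weakly symmetric quotient in which $R$ embeds.*

*Proof.* Let $A$ be a weakly symmetric quotient containing $R$. By (Z), the kernel lies in the corners at the tips.

In type S, each leg $a$ at $u$ satisfies $Ru=K[u]u$. Its corner is a quotient of $K[a^*a]/(a^*a)^{m+1}$, where $m=\dim Ru$. The element $(a^*a)^m$ spans $A_{i0}u^{m-1}a$, so it is nonzero in $A$ by (F1).

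In type D, consider a leg $b$ at $y$, and put $\theta=b^*xb$. Its corner is a quotient of $K[\theta,\eta]/(\theta\eta,\theta^k-\eta^s)$. The socle element $\theta^k$ spans $A_{i0}\bar yb\ne0$. In both types, therefore, $A=A'$.

It remains to construct a symmetric quotient containing $R$. Form the algebra $\widehat A$ in which $Ra_i$, $a_i^*R$ and $a_i^*Ra_j$ are copies of $R$, with an additional summand $K[\eta]$ or $Ke_i$ at each tip. Multiply using $a_ia_i^*=u_i$, $a\eta=ha$ and $\eta a^*=a^*h$, where $h=\tau\bar z$. This is associative because $hz=zh$.

Extend $t$ to a trace by $t(a_i^*ra_i)=t(ru_i)$, $t(e_i)=0$ and $t(\eta^j)=\delta_{js}$. The quotient by the radical of the trace form is symmetric and contains $R$, so it satisfies (Z). The last two relations in (D) follow from
$$z^2=\tau h^{s-1}z,\qquad t(h^jz)=\tau\delta_{j1},\qquad h^sz=z\bar zz=0,\qquad t(\bar zh^jz)=\delta_{j0}.\qquad∎$$

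The algebra $F(n,\varepsilon)$ is the Morita context ring of $K[x]/(x^{n+2})$ and $K[y]/(y^{n+2})$, with both bimodules $K[z]/(z^n)$. The pairings send $f\otimes g$ to $(fg)(x)x^2$ and $(fg)(y)(y^2+\varepsilon y^n)$. Choose traces on the two corners that send both expressions to the coefficient of $z^{n-1}$ in $fg$. They give a symmetrising form.

Type T is Erdmann's symmetric algebra $Q(3\mathcal K)$ [E]. It has $c_{ij}=m_{ij}$ and $c_{ii}=m_{ij}+m_{il}$, and a basis of paths running along single edges.

### Cellularity

Write $[g;w_1,\dots,w_l]$ for the cell with basis $wgw'^*$, where $w,w'\in\{1,w_1,\dots,w_l\}$. We list cells from first to last. Each list is a basis, by the descriptions above. The relations show that an arrow times any $wg$ is a combination of the $w'g$ and of later cells. This is the cellular axiom.

**Type D with two loops.** By (b), we may assume $\varepsilon_y=0$ if $k=2$. Take
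$$[1],\ [x],\ [y(xy)^j;x]_{0\le j\le k-2},\ [\bar x],\ [\omega].$$
The product $y\cdot y=\varepsilon_y\bar y$ lies in the cell $j=k-2$, which is later than $j=0$ when $k\ge3$.

**Type D with a deformed leg $b$ at $y$.** Put $\theta=b^*xb$. If $x$ is a loop, take
$$[e_0],\ [x],\ [\theta^j;b,xb]_{0\le j\le k-2},\ [\theta^{k-1};b],\ [\eta;b],\ [\eta^j]_{2\le j\le s}.$$
If $x$ is a leg $a:0\to1$ with loop $\xi$ and parameter $s'$, take
$$[e_0],\ [e_1;a],\ [\xi^j]_{1\le j<s'},\ [\theta^j;b,a^*b,xb]_{0\le j\le k-2},\ [\theta^{k-1};b,a^*b],\ [\eta;b],\ [\eta^j]_{2\le j\le s}.$$
Here $b\eta=\tau\bar yb$ and $b\eta b^*=\tau\omega$, so $\tau\ne0$ is needed to obtain a basis.

**Type D with a loop $x$ and an undeformed leg $b$.** If $\varepsilon_x=0$ or $k\ge3$, take
$$[e_0],\ [e_1;b],\ [\eta^j]_{1\le j<s},\ [x(yx)^j;b^*,y]_{0\le j\le k-2},\ [\bar y;b^*],\ [\omega].$$
Otherwise $k=1$ and $s\ge3$. Take
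$$[e_0],\ [e_1],\ \begin{pmatrix}x^j&x^{j-1}b\\ b^*x^{j-1}&\eta^j\end{pmatrix}_{j=1,2},\ [x^3],\ [\eta^j]_{3\le j\le s}.$$
The two matrix cells have semisimple cell modules.

**Type F.** Take $[e_0],[e_1]$, then the analogous matrix cells in $x,a,y$ for $1\le j\le n$, then $[x^{n+1}],[y^{n+1}]$.

**The algebra $S(p,q,\tau)$.** With $\theta=b^*b$, take
$$[e_1],\ [e_0;a^*],\ [y^j]_{1\le j<q},\ [\theta^j;b,a^*b]_{0\le j\le p-2},\ [\theta^{p-1};b],\ [\theta^p].$$

**Type T and $S'(p,q)$.** For $S'$, renumber the vertices and put $a_{12}=a$, $a_{13}=b$, $a_{23}=a^*b$ and $(m_{12},m_{13},m_{23})=(p,q,1)$. The first family of relations of type T then holds. In both cases take
$$[e_1],\ [u_{21}^j;a_{12}]_{0\le j\le m_{12}-2},\ [u_{21}^{m_{12}-1}],\ [e_3;a_{13},a_{23}],$$
$$[u_{31}^j;a_{13}]_{1\le j<m_{13}},\ [u_{32}^j;a_{23}]_{1\le j<m_{23}},\ [u_{31}^{m_{13}}].$$

### Tameness

Give the generators positive rational weights and filter by weight. The associated graded algebra is a degeneration, and it satisfies the lowest-weight parts of the relations. An algebra with a tame degeneration is tame [G]. Special biserial algebras and clannish algebras are tame [WW, CB].

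*Type D.* Give $x,y$ weights with $k(w_x+w_y)=1$. Give each arrow of a leg half the weight of its letter, and give its loop weight $1/s$. Suppose $w_z<1/3$ for deformed loops and $w_z<1-1/s$ for deformed legs. Then the graded algebra satisfies $z^2=0$ for loops and $a^*a=a\eta=0$ for legs, so it is special biserial. Such weights exist except when $k=1$, there is a deformed loop, and the leg is deformed with $s=3$. That case is treated last.

*Type T and $S'$.* Give $a_{ij}$ weight $1/(2m_{ij})$. The three weights have sum less than $1$. So $a_{ij}a_{jl}=0$ in the graded algebra, which is special biserial.

*The algebra $S(p,q,\tau)$.* Give $a,b$ weight $1/(2p)$ and $y$ weight $1/q$. Unless $p=q=2$ and $\tau\ne0$, the graded algebra satisfies $aa^*=bb^*$ and $ya=yb=0$. Merge the two tips, and put $\alpha=a+\sqrt{-1}\,b$. These relations become $\alpha\alpha^*=y\alpha=\alpha^*y=0$, with $e_1$ an idempotent loop. Thus the graded algebra is a quotient of a clannish algebra.

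In the remaining case, $aa^*a=bb^*a$ and $aa^*b=\lambda bb^*b$, with $\lambda=(1+\tau^2)^{-1}\ne0,1$. These are the relations of the tame algebra $A_1(\lambda)$ of [AKMW].

*Type F.* Equal weights give a quotient of $F(n,0)$. For every $n\ge2$, this algebra is the corner of $S(n+1,1,0)$ at the two tips, so it is tame.

*The remaining case of type D.* After rescaling and renaming, the relations are $xa=ay$, $aa^*=x^2$, $a^*a=\lambda y^2$ and $x^2a=0$, with $\lambda\ne0$. For $\lambda=1$ this is $F(2,0)$. Otherwise it is a quotient of the tame algebra $A_2(\lambda)$ of [AKMW].

The rest of the paper shows that every good algebra is on the list.

## 4. One vertex

**Proposition 3.** *Let $R$ be good and local. Then $*$ acts trivially on $\mathfrak m/\mathfrak m^2$, and one of the following holds.*

1. *$R$ is thin, and is $K$ or some $N(p,q)$.*
2. *$R$ has type D with two $*$-fixed loops and $k\ge2$. It has four cells with $d=1$ and $k-1$ cells with $d=2$.*

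*In case 2 with $k=2$, the cell with $d=2$ is the third. If $x$ acts nontrivially on its module, then $\varepsilon_y=0$, and symmetrically.*

In case 2 we call the vertex *dihedral*.

*Proof.* We have $\dim\mathfrak m/\mathfrak m^2\le2$. Suppose a chain ideal $J\subset\mathfrak m$ contains some $y\notin\mathfrak m^2$. Since $R/(y)$ is uniserial, $J$ has at most two generators as a bimodule. The top of $\Delta\otimes\Delta^*$ has square dimension, so $J$ is generated modulo $J'$ by one $*$-fixed element. This proves the first assertion. In particular, **loops in any good algebra can be chosen $*$-fixed**.

The uniserial case is now clear. Otherwise, the space $W$ of quadratic relations is stable under the flip, and $\dim W\ge2$ by (W1).

Suppose $xy-yx\in W$. By (W2), $W$ contains a nondegenerate symmetric tensor, so we may assume $xy,yx\in\mathfrak m^3$. Powers of $x$ and $y$ then span $R$, so $R$ is thin. The formal Morse lemma gives generators with $xy=0$. Since the socle is simple, $R\cong N(p,q)$.

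Otherwise $W$ consists of symmetric tensors. It cannot contain all of them, because $*$ fixes the socle. It cannot be $\langle x^2,xy+yx\rangle$, by (W2). So we may assume $W=\langle x^2,y^2\rangle$, and alternating words span $R$.

Let $n\ge3$ be the least degree in which the two alternating words are dependent in $\operatorname{gr}R$. If one vanished, we would have $\mathfrak m^{n+1}=0$, and its prefix of length $n-1$ would lie in the socle. The socle would then not be simple. So the two words are nonzero and proportional, $\mathfrak m^{n+1}=0$, and $\dim R=2n$.

The module $\operatorname{gr}\mathfrak m$ is a sum of two uniserial modules, so every left ideal has at most two generators. Since $J/J'\cong\Delta^d$, we get $d\le2$, with $\Delta$ uniserial. The first and last cells have $d=1$. So does the second, since the corresponding $R/J'$ is generated by one $*$-fixed element.

The signature is $n+1$ for odd $n$ and $n+2$ for even $n$. Hence the number $\sum d(2-d)$ of cells with $d=1$ is $2$ or $4$, respectively. Therefore $n=2k$, the cell counts follow, and $(xy)^k=(yx)^k$ by (C3).

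Replacing $x$ by $x-w$, with $w=w^*\in\mathfrak m^2$, changes $x^2$ by $-(xw+wx)$ and higher terms. Use multiples of $(xy)^i+(yx)^i$ and $(yx)^iy$, degree by degree, and treat $y$ in the same way. We obtain $x^2=\sum_{i\ge1}h_i(yx)^iy$. Then $[x,x^2]=0$ forces $h_i=0$ for $i<k-1$. The same holds for $y$, giving the relations of type D.

Finally let $k=2$, and let $g=g^*$ generate the cell with $d=2$. Then $\mathfrak m^4+J^2\subset J'$. One letter acts nontrivially on $\Delta$, say $x$, so $xgx\notin J'$. After scaling,
$$g\equiv y+\alpha x+\beta(xy+yx)\pmod{\mathfrak m^3},\qquad xyx\notin J'.$$
Work modulo $\mathfrak m^4$. From $xg^2\equiv\alpha xyx$ we get $\alpha=0$. Next, $gxg\equiv yxy$ lies in $J'$, so at least two cells follow this one. Finally, $g^2\equiv\varepsilon_yxyx+2\beta yxy$ gives $\varepsilon_y=0$. ∎

**Lemma 4.** *Let $R$ be dihedral, and let $u=u^*\in\mathfrak m\setminus\mathfrak m^2$ satisfy $u^2\in\mathfrak m^2u$. After possibly exchanging the letters, $\varepsilon_y=0$ and $vuv^*=y+\gamma\bar y$ for some unit $v$ and scalar $\gamma$. The square of this element is $2\gamma\omega$.*

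*Proof.* The hypothesis is preserved by $u\mapsto vuv^*$, and it lets us assume $u\equiv y$ modulo $\mathfrak m^2$. Taking $v=1+w$ changes $u$ by $wy+yw^*$ and higher terms. We can therefore arrange
$$u=y+\sum_{j=1}^{k-1}\gamma_j(xy)^jx.$$
Since $u^2\in\mathfrak m^2u$, the left ideal $Ru$ is spanned by alternating words in $x,u$ ending in $u$. So the lowest term of each nonzero element of $Ru$ is a word ending in $y$. Applying this to $yu=\varepsilon_y\bar y+\sum\gamma_j(yx)^{j+1}$ gives the result. ∎

## 5. Two vertices

**Lemma 5.** *Let $A$ be good, with $A_{01}=Rb$. Suppose $R$ has $*$-fixed generators $x$ and $y=bb^*$ and the alternating basis of type D, with socle $K\omega$, $y^2\in K\omega$ and $x^2\in K\bar x\cup K\omega$. If $k=1$, assume that $R_1$ is uniserial and that $x^2$ or $y^2$ is zero. After a change of generators preserving the relations of $R$, the leg $b$ satisfies (D), and $R_1$ is generated by $\eta$ and $\theta=b^*xb$.*

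*Proof.* By (F1), $rb\mapsto ry$ is injective, $\mathfrak m\bar yb=0$, and $\theta^k=b^*\bar yb\ne0=\theta^{k+1}$. Put
$$E=\{z\in\mathfrak m_1:bzb^*\in K\omega\}=\{z\in\mathfrak m_1:bz\in K\bar yb\}.$$
The space $Ry\cap yR$ is spanned by $\omega$ and the elements $b\theta^jb^*$. Hence $\mathfrak m_1=\theta K[\theta]+E$.

If $k\ge2$, then $b\mathfrak m_1\subset\mathfrak m^2b$ and $b\theta\notin\mathfrak m^3b$, so $\theta\notin\mathfrak m_1^2$. For every $k$, therefore, $R_1$ is generated by $\theta$ and some nonzero $\eta=\eta^*\in E$. Write $b\eta=\tau\bar yb$. Then $\theta\eta=\eta\theta=0$, and we can scale $\eta$ so that $\eta^s=\theta^k$.

We have $b^*b\in E$ and $b^*b\eta=\tau\eta^s$. Hence $b^*b=\tau\eta^{s-1}+\gamma\theta^k$, with $\tau=0$ if $s=1$. Replacing $b$ by $b-\frac\gamma2\bar yb$ removes the last term and changes $y$ by a socle element. This affects the relations of $R$ only if $k=1$ and $x^2=\varepsilon y\ne0$. In that case also replace $x$ by $x-\frac{\varepsilon\gamma}2y$. ∎

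**Lemma 6.** *Suppose a good algebra has a presentation of type D compatible with $*$. The tip of an undeformed leg lies in all cells containing $0$ except the first and last. Moreover, (a), (b) and (c) do not occur.*

*Proof.* Let $b:0\to1$ be an undeformed leg at $y$. Its tip is thin. Since $b^*b=0$, (C2) shows that the first cell containing $0$ does not contain $1$. Since $bR_1b^*$ is spanned by the words $y(xy)^j$, it does not contain $\omega$. By (C3), the last cell containing $0$ does not contain $1$ either. The other $k+1$ cells containing $0$ have $\sum d_0=2k=c_{01}$, so they all contain $1$.

(a) Two undeformed legs would give $c_{12}\ge k+1$. But $c_{12}=\dim xRy=k$.

(b) Proposition 3 excludes two deformed loops. With an undeformed leg, the cells filter the uniserial module $Rb=\langle b,xb,yxb,xyxb\rangle$ with factors of dimensions $1,2,1$. The letter $y$ acts nontrivially on the middle factor. So $\varepsilon_x=0$, by Proposition 3.

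(c) Here $R=K[x]/(x^4)$, and the cells with $J\cap R=(x)$ and $(x^2)$ both contain $1$. The former is not the first cell containing $1$, by (C2), since $bb^*\in(x^2)$. The latter is not the last, by (C3), since $x^2A_{01}=0$. Thus $s+1=c_{11}\ge4$. ∎

**Proposition 7.** *A good algebra with two vertices is a Brauer line algebra or has type D or F, compatibly with $*$.*

*Proof.* **Step 1: there is no double edge.** Suppose there is, so there are no loops. Take the cell with $J\not\subset\mathfrak r^2$ and $J'\subset\mathfrak r^2$.

Suppose it is the first cell containing a vertex, say $1$. For the two arrows $a,b:0\to1$, the elements $aa^*,ab^*,ba^*,bb^*$ are independent modulo $J'$, by (C2). But $\mathfrak m^2\subset A_{01}\mathfrak m_1A_{10}\subset J'$. This contradicts $\dim\mathfrak m/\mathfrak m^2\le2$.

So $J\subset\mathfrak r$, and we may assume $b\in J$. The top of $\Delta$ then contains both simple modules. Hence the image of $J$ in the Nakayama algebra $A/(b,b^*)$ has minimal generators $(aa^*)^m$ and $(a^*a)^{m'}$. Neither is a subpath of the other, so $m=m'$. All four Cartan numbers of $A/J$ then equal $m$, contradicting positive definiteness.

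Now let $a:0\to1$ be the arrow, and let $x,\eta$ be the loops at $0,1$. An absent loop is taken to be zero.

**Step 2: $xa$ and $a\eta$ are dependent modulo $\mathfrak r^3$.** Otherwise (W1) gives $x^2,aa^*,\eta^2,a^*a\in\mathfrak r^3$. Thus $\mathfrak r^2$ is generated by $xa$, $a\eta$ and their $*$-images. Take the first cell containing both vertices, so $a\in J\setminus J'$.

If this is the first cell containing $1$, then $\eta\in J'$ and $aa^*\notin J'$. But $R\cap\mathfrak r^3$ is spanned by paths avoiding the four products above, and each such path involves $\eta$. This is a contradiction. The vertex $0$ is treated symmetrically.

Hence $J\subset\mathfrak r$ and $J^2\subset J'$. Both corners of $A/J'$ are generated by their loops, so $d_0=d_1=1$. It follows that $\mathfrak r^2\subset J'$, and counting dimensions gives $J'=\mathfrak r^2\ne0$. The next cell gives $\mathfrak r^2$ a quotient $L\otimes L^*$, with $L$ simple. This is impossible for an ideal generated by elements of $A_{01}+A_{10}$.

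**Step 3: two restrictions.** After exchanging the vertices, assume $a\eta\in Kxa+\mathfrak r^3$. Induction on path length gives $M:=A_{01}=Ra$. Put $u=aa^*$. Then $x,u$ generate $R$, and
$$M\cong Ru,\qquad M\cap\mathfrak r^3=Kua+\mathfrak m^2a,\qquad R\cap\mathfrak r^3\subset\mathfrak m^2.$$

If $xa\in\mathfrak r^3$, then $M=K[u]a$. Subtracting polynomials in $aa^*$ and $a^*a$ from the loops gives $xa=a\eta=0$, and Lemma 1 applies.

Assume from now on that $xa\notin\mathfrak r^3$. Call $A$ *balanced* if also $a\eta\notin\mathfrak r^3$. In that case $M=aR_1$, and the two vertices play symmetric roles. We claim that
$$x^2\text{ and }u\text{ are dependent modulo }\mathfrak r^3,\qquad\text{and}\qquad ua\in\mathfrak m^2a.\tag{1}$$

If $\eta$ is present, the first claim follows from (W1). If $\eta$ is absent and the claim fails, then $x^2,xa,aa^*$ are free. The arms $a$, $\ x(aa^*)^{-1}x$, $\ x^{-1}aa^*x^{-1}$ contradict (W3).

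Suppose the second claim fails. In the balanced case, $\mathfrak m^2a=a\mathfrak m_1^2$, so $aa^*,a^*a\notin\mathfrak r^3$. The first claim at both vertices gives $x^2,\eta^2\in\mathfrak r^3$, contradicting (W2). In the unbalanced case, arrange $a\eta\in\mathfrak m^2a$ by subtracting a multiple of $a^*a$ from $\eta$. Then $xa$ and $aa^*a$ are free. The arms $(a^*)^{-1}$, $\ x(aa^*)^{-1}x$, $\ aa^*x^{-1}a$ contradict (W3).

**Step 4: identification.** If $R$ is dihedral, (1) and Lemmas 4, 5, 2 and 6 give type D. So assume $R$ is thin. In the balanced case we may also assume $R_1$ is thin. Put $n=\dim M\ge2$.

If $R$ is not uniserial, (1) gives $u^2\in\mathfrak m^3$ and $x^2\in Kxu+\mathfrak m^3$. Completing the square gives $R=K[x,u]/(x^2,u^2)$. Call this the Kronecker case.

If $R$ is uniserial, multiply $a$ by a unit to obtain $u=x^p$ and $R=K[x]/(x^{n+p})$, with $p\ge2$. Here and below we use that units of a commutative local $K$-algebra of finite dimension have square roots.

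*Suppose $A$ is balanced.* By (W2), the corners are not both Kronecker, and they are not both uniserial with $p\ge3$. After exchanging the vertices, $R_1$ is uniserial, and $R$ is Kronecker or has $p=2$. If $n=2$, Lemmas 5, 2 and 6 give type D with $k=1$.

If $n\ge3$, choose a generator $y$ of $R_1$ with $ay=xa$. Then $a^*a-y^2\in(y^n)$. Since $a^*aR_1\cong M$, we have $\dim R_1=n+2$. Adding a multiple of $y^n$ to $y$ removes the $y^{n+1}$ term of $a^*a$. This gives $F(n,\varepsilon)$.

*Suppose $A$ is unbalanced.* If $R$ is Kronecker or $p=n=2$, then $M\mathfrak m_1=0$. So $I_1^0$ is the socle of $R_1$, the algebra $R_1$ is uniserial, and we again obtain type D.

There remain the uniserial cases with $p\ge3$ or $n\ge3$. If $p\ge3$, then $x^2$ and $xa$ are free. If $p=2$ and $n\ge3$, then $a^*x$ and $a^*a$ are free. In either case (W1) shows that $\eta$ is absent.

Thus $R_1$ is spanned by $e_1$ and the $a^*x^ia$, and is thin. By (F2), $c_{11}=1+\dim aR_1\le n=c_{01}$. So every cell containing $1$ contains $0$. The first such cell has $x^p\in J\setminus J'$, so exactly $p$ cells precede it. The remaining $n$ cells must all contain both vertices. This contradicts (C3) for the last cell. ∎

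In particular, in any good algebra **each $A_{ij}$ is a cyclic bimodule**. A dihedral vertex is the centre of a type D pair with every vertex linked to it.

For a linked thin pair, let $a$ generate $A_{01}$ and put $u=aa^*$. Proposition 7 leaves four possibilities.

- **(B)** $A_{01}=K[u]a$. A loop $\eta$ at $1$, if present, can be chosen with $a\eta=0$.
- **(Kr)** $A_{01}=Ra$, $R=K[x,u]/(x^2,u^2)$, and $R_1$ is uniserial.
- **(U)** $A_{01}=Ra$, $R$ is uniserial, $u\in\mathfrak m^2\setminus\operatorname{soc}R$, and the pair has a loop at $1$.
- **(L)** The vertex $0$ is the tip of an undeformed leg, $I_0^1=\operatorname{soc}R$, and the pair has a loop at $1$.

## 6. Three vertices

**Lemma 8.** *Let $G$ be a path $i-j-l$ with $c_{il}=0$ and no loop at $j$. Then $j$ is not the tip of an undeformed leg in the pair $\{i,j\}$.*

*Proof.* Suppose it is, so $j$ is thin. Let $n_h$ count the cells containing both $j$ and $h$. By Lemma 6, $n_i=k+1>k=\dim I_j^i$.

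Also $n_l\ge\dim I_j^l$. For thin $l$, this is (F2). If $l$ is dihedral with parameter $k'$, then $c_{jl}=2k'$ and only $k'-1$ cells have $d_l=2$. Hence $n_l\ge k'+1\ge\dim I_j^l$.

Both ideals contain the socle of $R_j$, and no cell contains both $i$ and $l$. We obtain the contradiction
$$c_{jj}=1+\dim(I_j^i+I_j^l)\le\dim I_j^i+\dim I_j^l<n_i+n_l\le c_{jj}.\qquad∎$$

**Lemma 9.** *Suppose $\{0,1\}$ and $\{0,2\}$ have type D with centre $0$ and legs $a,b$, and $R$ is not uniserial. Then $aa^*$ and $bb^*$ are independent modulo $\mathfrak m^2$.*

*Proof.* Both legs are arrows of the triple. For instance, $a\in A_{02}A_{21}$ would imply $aa^*\in Rb\mathfrak m_2b^*R\subset\mathfrak m^2$.

If the assertion fails, there is a loop $x$ at $0$. So $G$ is $1-0-2$ with no other loops. Each leg then has $s=1$, or has $s=2$, $\tau\ne0$ and $k\ge2$. In the latter case, say for $a$, both $a^*a$ and $a^*x$ are free, contradicting (W1).

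Thus both legs have $s=1$, and $aa^*,bb^*$ have square zero. By Lemma 4, or directly if $k=1$, we can normalise both to $y$. So
$$c_{00}=4k,\quad c_{01}=c_{02}=2k,\quad c_{11}=c_{22}=k+1,\quad c_{12}=\dim yRy=k-1.$$
The Cartan matrix annihilates $(1,-1,-1)$, a contradiction. ∎

**Proposition 10.** *A good algebra with a dihedral vertex has type D.*

*Proof.* Consider a connected triple with $0$ dihedral and linked to $1$.

Suppose $c_{02}=0$. The graph is $0-1-2$ with a loop $x$ at $0$, and hence none at $1$. Denote the arrows by $b:0\to1$ and $c:1\to2$. By Lemma 8, the leg $b$ is deformed. Since $bI_1^2=0$, we have $I_1^2\subset(\eta^2)$. The absence of a loop at $1$ forces $s=2$.

Now $b^*b=\tau\eta$ is free, because the other nontrivial cycles at $1$ lie in $K\theta+\mathfrak m_1^2$. The path $yxb$ is also free, because paths from $0$ to $1$ other than $b,xb,yxb$ lie in $\mathfrak m^3b$. The arms $(b^*)^{-1}c$, $\ b(c^*)^{-1}$, $\ xbb^*$ contradict (W3).

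So every other vertex is linked to $0$. By Lemmas 4 and 9, there are at most two of them. If there are two, we may take $x=aa^*$ and $y=bb^*$, with $x^2,y^2\in K\omega$.

We claim that $A_{12}=a^*Rb$. Otherwise $a^*Rb$ lies in the radical of the cyclic bimodule $A_{12}$. A generator $c$ satisfies $acb^*\in xR\cap Ry=xRy$. Subtracting an element of $a^*Rb$, we obtain a generator with $acb^*=0$. Then $aA_{12}b^*=0$, contradicting $xy\ne0$.

Lemmas 5, 2 and 6 finish the proof. ∎

**From now on all vertices are thin.** Call a triple *thick* if its vertices are pairwise linked.

**Proposition 11.** *If $G$ is a triangle, then $A$ has type T.*

*Proof.* The arrow $a_{il}$ generates the cyclic bimodule $A_{il}$. There are no loops, so $a_{ij}a_{jl}\in\mathfrak m_iA_{il}+A_{il}\mathfrak m_l\subset\mathfrak r^3$. Hence paths along single edges span $A$, and $a_{ij}a_{jl}\in R_iu_{il}a_{il}$.

Put $x=u_{12}$ and $y=u_{13}$. Then
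$$a_{12}u_{23}\in R_1y\,a_{13}a_{32}\subset R_1xy\,a_{12},\qquad xy\in a_{12}u_{23}R_2a_{23}a_{31}\subset xy\,\mathfrak m_1.$$
Thus $xy=0$, and $xa_{13}=0$ by (F1). The same holds at each vertex. With $m_{ij}=c_{ij}$, we get $c_{ii}=m_{ij}+m_{il}$.

The element $a_{12}a_{23}a_{31}$ is $*$-fixed, so it lies in $R_1x\cap R_1y=\operatorname{soc}R_1$. Consequently
$$a_{ij}a_{jl}=\tau_{il}u_{il}^{m_{il}-1}a_{il},$$
where the three scalars are all zero or all nonzero.

If they are nonzero, then all $m_{il}\ge2$. Rescaling the edges acts on the scalars through a matrix of exponents with diagonal entries $1-2m_{il}$ and other entries $1$. This matrix is nonsingular, so we can make all the scalars $1$. Comparing dimensions gives type T.

Suppose they are zero. Let the first cell contain the vertex $1$. Since $c_{11}=c_{12}+c_{13}$, some cell contains all three vertices. Its module is semisimple, because $a_{ij}A_{jl}=0$. But $e_1\mathfrak r$ is a sum of two uniserial modules, so it has no semisimple subquotient of length three. ∎

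**Proposition 12.** *Let $G$ be a path $1-0-2$, possibly with loops. Let $a,b$ be the arrows from $0$ to $1,2$, and put $u=aa^*$, $v=bb^*$. Then each pair $\{0,i\}$ is of kind (B) or (Kr), and the following hold.*

1. *If $c_{12}=0$, there are two cases. Either there is no loop at $0$, and $A$ is a Brauer line with $c_{00}=c_{01}+c_{02}$. Or there is a loop at $0$, and $A=S(1,q,0)$ with $q\ge2$ and $c_{01}=c_{02}=1$.*
2. *If $c_{12}\ne0$, then $A$ has type D or S. Moreover, $u,v\notin\mathfrak m^2$, $c_{12}<\min(c_{01},c_{02})$, and $R_1,R_2$ are uniserial. If $\{0,i\}$ is of kind (B), there is no loop at $i$.*

*Proof.* Suppose $\{0,1\}$ is of kind (L). There is a loop at $1$, so there is none at $0$. Also $I_2^1=A_{20}I_0^1A_{02}=0$, so $c_{12}=0$. This contradicts Lemma 8. Hence
$$A_{01}=Ra,\qquad A_{02}=Rb,\qquad A_{12}=a^*Rb\cong Ruv.$$

We record two observations, which also hold when this triple is part of a larger tree.

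**(†)** *If $uv\ne0$, then $b^*a$ is free. If, in addition, $\{0,2\}$ is of kind (B) and $b\xi=0$ for every arrow $\xi\ne b^*$ leaving $2$, then $b^*b$ is free.*

For the first, all other parallel paths lie in $b^*\mathfrak ma$. For the second, left multiplication by $b$ sends all other nontrivial cycles at $2$ into $\mathfrak m^2b$, whereas $vb\notin\mathfrak m^2b$.

Suppose $\{0,1\}$ is of kind (U), with loop $\eta$ at $1$. There is no loop at $0$, so $v$ generates $R$ and $uv\ne0$. The pair $\{0,2\}$ is of kind (B). After normalising its loop, all paths from $0$ to $2$ other than $b,vb$ lie in $\mathfrak m^2b$. So $bb^*b$ is free. The arms
$$(b^*)^{-1},\qquad a\eta^{-1}a^*(b^*)^{-1},\qquad bb^*(a^*)^{-1}\eta$$
contradict (W3).

Both pairs are therefore of kind (B) or (Kr). In particular, each of $u,v$ lies in the socle or outside $\mathfrak m^2$.

If $uv\ne0$ and $\{0,2\}$ is of kind (B), there is no loop $\xi$ at $2$. Otherwise (†) gives the forbidden arms
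$$a,\qquad b\xi^{-1}b^*(a^*)^{-1},\qquad (b^*)^{-1}\xi b^{-1}a.$$

*Suppose there is a loop at $0$.* If $u,v\in\operatorname{soc}R$, then $R$ is uniserial, and Lemma 2 gives $S(1,q,0)$. Otherwise, say $u\notin\mathfrak m^2$. Since $\dim\mathfrak m/\mathfrak m^2\le2$, we have $v\in Ku+\mathfrak m^2$. If $v\in\mathfrak m^2$, then $aa^*$ is free, contradicting (W1). So we may assume $u\equiv v$ modulo $\mathfrak m^2$. If one pair were of kind (Kr), both would be, contradicting Lemma 9. Thus both are of kind (B), and $uv\ne0$.

*Suppose there is no loop at $0$.* Then $u,v$ generate $R$. If $uv=0$, both pairs are of kind (B), and Lemma 1 applies. If $uv\ne0$ and one pair is of kind (Kr), then $R_1,R_2$ are uniserial. Lemmas 5, 2 and 6 give type D with $k=1$.

*It remains to treat two pairs of kind (B) with $uv\ne0$.* There are no loops at the ends. Since $\mathfrak mu=u^2K[u]$, we can choose a second generator of $R$ annihilating $u$. So $R=N(p,q)$ with $x=u$ and $p\ge2$. The ideal $(xv,yv)=Rv^2$ is principal, so $xv$ or $yv$ lies in the socle.

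If $xv$ does not, then $v=f(x)+\tau y^{q-1}$, and $xf\in Rv^2$ forces $f$ to have order one. The case of $yv$ is symmetric. If both lie in the socle, then $v$ is a combination of $x^{p-1}$, $y^{q-1}$ and the socle, and $v\notin\mathfrak m^2$. Throughout, the term $y^{q-1}$ is absent if $q=1$.

In every case, multiplying $b$ by a unit gives
$$v=x+\tau y^{q-1},\qquad\text{or}\qquad v=y+\tau x^{p-1}\ \text{ with }\tau\ne0,\ q\ge2.$$
For $p=q=2$, the second form reduces to the first, and $v^2\ne0$ gives $\tau^2\ne-1$. Otherwise, rescaling $x,y$ makes $\tau=1$ in the second form, since $(p-1)q\ne p$. Lemma 2 gives type S. ∎

## 7. Four or more vertices

**Proposition 13.** *If $A$ has at least four vertices and no thick triple, it is a Brauer line algebra.*

*Proof.* No nonzero path visits three vertices, so linked vertices are adjacent in $G$.

Suppose a triple $1-0-2$ is $S(1,q,0)$ with $q\ge2$. For any further neighbour $j$ of $0$, counting cells gives $c_{00}\ge c_{01}+c_{02}+c_{0j}$. So $1-0-j$ is not a Brauer line, and $I_0^j=\operatorname{soc}R$ by Proposition 12. Hence $A$ itself has a loop at $0$. Then $G$ properly contains the path with a middle loop, and has spectral radius greater than $2$.

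Thus all connected triples are Brauer lines. The same count shows that each vertex has at most two neighbours. At a vertex with two neighbours there is no loop, and every cell containing it contains a neighbour. The first cell therefore rules out a cycle. Normalise the end loops as in (B), and apply Lemma 1. ∎

**Proposition 14.** *If $A$ has four vertices and a thick triple, it has type E.*

*Proof.* No triple has type T. Indeed, $G$ contains no triangle, so one of the cyclic bimodules $A_{ij}$ of such a triple would factor through the fourth vertex. Proposition 12(2) would make $R_i$ uniserial, which is false in type T. So Proposition 12 applies to every connected triple.

**$G$ is a square $1-2-3-4-1$.** We may assume $c_{13}\ne0$.

If $c_{24}=0$, the triple $2-1-4$ is a Brauer line. Proposition 12(2), applied to $1-2-3$ and $1-4-3$, gives $I_1^2=I_1^4=\mathfrak m_1$. Their product is zero, so $c_{12}=1$. This contradicts $c_{12}>c_{13}$.

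If $c_{24}\ne0$, each $e_i\mathfrak r^2/e_i\mathfrak r^3$ has a nonzero component at the opposite vertex. By (W1), the two cycles of length two at $i$ are dependent modulo $R_i\cap\mathfrak r^3\subset\mathfrak m_i^2$. So each $R_i$ is uniserial, generated by either cycle. The Cartan matrix is then circulant with first row $(p+1,p,p-1,p)$, and is singular. Thus the square does not occur.

**$G$ is a star with arrows $a_i:0\to i$.** Put $u_i=a_ia_i^*$, and assume $c_{12}\ne0$.

If $c_{13}=c_{23}=0$, then $c_{00}=c_{01}+c_{03}=c_{02}+c_{03}$. Every cell containing $0$ but not $3$ then contains $1$ and $2$. This gives $c_{12}\ge c_{01}$, a contradiction. So we may assume $c_{23}\ne0$ as well.

If also $c_{13}\ne0$, the three pairs $\{0,i\}$ cannot all be of kind (Kr), since the Kronecker algebra has only two square-zero directions modulo $\mathfrak m^2$. In that case, renumber so that $\{0,2\}$ is of kind (B). If $c_{13}=0$, then $1-0-3$ is a Brauer line, so $\{0,1\}$ and $\{0,3\}$ are of kind (B).

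Suppose $\{0,2\}$ is of kind (B). By (†), the incoming arrow $a_2^*$ and outgoing arrows $a_1,a_2,a_3$ form a $\widetilde D_4$ with all paths free. Adding the incoming arrow $a_1^*$ creates at most one non-free path. This contradicts (W3).

So $\{0,2\}$ is of kind (Kr), $c_{13}=0$, and there are no loops at $1,3$. Suppose there is a loop $\eta$ at $2$. Join two copies of $0$ by the walk $a_2\eta^{-1}a_2^*$. At the first attach incoming $a_1^*$ and outgoing $a_1$. At the second attach outgoing $a_1,a_3$. This is a $\widetilde D_7$ with all paths free. Adding incoming $a_1^*$ at the second copy contradicts (W3).

Thus there are no loops, and Lemma 5 lets us assume $a_2^*a_2=0$. The elements $u_1,u_3$ generate $R$, with $u_1u_3=0$ and $u_1u_2\ne0\ne u_2u_3$. Multiplying $a_1,a_3$ by units gives $u_1+u_2+u_3=0$. These are the relations of $A_4$.

**$G$ is a path $1\xleftarrow a0\xrightarrow b2\xrightarrow c3$.** We may assume $c_{12}\ne0$.

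Suppose $c_{03}\ne0$. Proposition 12(2) shows that $R_0,R_2$ are uniserial. So all adjacent pairs are of kind (B), and there are no loops. Multiplying $a,c$ by units gives $aa^*=bb^*$ and $cc^*=b^*b$. Since $(bc)(bc)^*\in\mathfrak m^2$, the triple $1-0-3$ is not thick. Hence $a^*bc=0$ and all $c_{ii}=3$. These are the relations of $A_7$.

Suppose $c_{03}=0$. Then $0-2-3$ is a Brauer line and $bc=0$. Proposition 12(2) gives $I_2^0=\mathfrak m_2$, so $cc^*$ spans $\operatorname{soc}R_2$. By (†), $b^*b$ and $b^*a$ are free.

If $\{0,1\}$ were of kind (B), then $a^*a$ would also be free. The $\widetilde D_4$ formed by $a^*,b^*,a,b$ could be prolonged using $c$, contradicting (W3). So this pair is of kind (Kr).

Consider the arms $a$, $\ b(c^*)^{-1}$, $\ (b^*)^{-1}c$. A loop at $1$ would extend them to lengths $(3,2,2)$, and a loop at $3$ to lengths $(1,4,4)$. So there are no loops. Lemma 5 and rescaling give $a^*a=0$, $aa^*b=bb^*b$ and $cc^*=(b^*b)^2$. These are the relations of $A_{11}$.

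In each case $A$ is a quotient of the named algebra with the same diagonal Cartan numbers. Every nonzero ideal of a weakly symmetric algebra meets some $R_i$, so the quotient map is an isomorphism. ∎

**Proposition 15.** *If $A$ has at least five vertices, it has no thick triple.*

*Proof.* By Proposition 14, a thick triple together with any vertex linked to it has type E. It suffices to show that no further vertex $w$ can be linked to a corner of type E.

*The corner $A_7$.* Number its vertices consecutively, so $c_{ij}=3-|i-j|$. Its thick triples have Cartan diagonal $(3,3,3)$, which does not occur in $A_4$ or $A_{11}$. So any vertex linked to such a triple has Cartan number $1$ with the middle vertex, and $0$ or $2$ with each end. By symmetry, assume $w$ is linked to $\{2,3,4\}$. Then $c_{w3}=1$. But $3$ is an end of the thick triple $\{1,2,3\}$, a contradiction.

In $A_4$ and $A_{11}$, a thick triple $(f,o,g)$ has Cartan diagonal $(2,4,3)$ and $c_{fg}=1$. Any vertex $h$ linked to it satisfies
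$$(c_{hf},c_{ho},c_{hg},c_{hh})=(1,2,0,3)\quad\text{or}\quad(0,0,1,2),\tag{2}$$
according as the four vertices form $A_4$ or $A_{11}$. In the second case, $f-g-h$ is not a Brauer line, since $c_{gg}\ne c_{fg}+c_{gh}$.

*The corner $A_4=\{f,o,g,g'\}$.* By symmetry, assume $w$ is linked to $\{f,o,g\}$. If $c_{wo}=2$, apply (2) to both thick triples. The vertices $g,g',w$ are then pairwise unlinked, and each shares two cells with $o$. This contradicts $c_{oo}=4$. Otherwise, $\{g',f,g,w\}$ is connected, has no thick triple, and contains the non-Brauer triple $f-g-w$. This contradicts Proposition 13.

*The corner $A_{11}=\{f,o,g,h\}$.* We have just excluded corners $A_4$, so $c_{wf}=c_{wo}=0$. The connected corner $\{f,g,h,w\}$ is not a Brauer line, so it has a thick triple. That triple must be $\{g,h,w\}$. By (2), its Cartan diagonal is $(3,2,2)$. No thick triple in type E has this diagonal. ∎

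**Proof of the Theorem and Corollary.** Section 3 and Morita invariance show that every listed Morita class consists of tame symmetric cellular algebras.

Conversely, pass to a good basic algebra. Propositions 3 and 7 cover one and two vertices. Proposition 10 covers all algebras with a non-thin vertex. Propositions 11 and 12 cover thin algebras with three vertices, and Propositions 13–15 cover those with more. This proves the Theorem and parts 1 and 2 of the Corollary. Part 3 follows by applying Proposition 3 to each $R_i$. ∎
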